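\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Omi}{\Omega_{\rm in}}
\newcommand{\Omo}{\Omega_{\rm out}}
\newcommand{\hi}{h_{\rm in}}
\newcommand{\ho}{h_{\rm out}}
\newcommand{\vi}{v_{\rm in}}
\newcommand{\vo}{v_{\rm out}}
\newcommand{\ri}{\rho_{\rm in}}
\newcommand{\ro}{\rho_{\rm out}}
\newcommand{\A}{{\mathscr A}_{r,R}}
\newcommand{\E}{\mathcal E}
\newcommand{\dx}{\,{\rm d}x}
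\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ds}{\,{\rm d}s}

\begin{document}

\title[A short proof of the reverse Faber-Krahn inequality]{A short proof of the reverse Faber-Krahn inequality for doubly connected membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of \textsc{Anoop, Bobkov, \& Ghosh}: if the two Robin parameters do not have opposite signs, then a concentric annulus maximizes the first eigenvalue among doubly connected planar domains with the same area and the same lengths of the non-Neumann boundary components.
The proof uses one explicit test function, the minimum or the maximum of two functions of the distances to the boundary components.
It needs no effectless cut, no gradient flow, and no information on the eigenfunction of the given domain.
It also covers Lipschitz domains and shows that the annulus is the only maximizer.
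\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Omi,\Omo\subset\R^2$ be bounded, simply connected Lipschitz domains with $\overline{\Omi}\subset\Omo$, and put $\Om=\Omo\setminus\overline{\Omi}$.
Given $\hi,\ho\in\R\cup\{+\infty\}$, we study the problem
\begin{equation}\tag{$\mathcal{RR}$}\label{eq:RR}
\left\{
\begin{aligned}
-\Delta u&=\lambda u&&\text{in }\Om,\\
\frac{\pa u}{\pa\nu}+\hi u&=0&&\text{on }\pa\Omi,\\
\frac{\pa u}{\pa\nu}+\ho u&=0&&\text{on }\pa\Omo,
\end{aligned}
\right.
\end{equation}
with $\nu$ the exterior unit normal of $\Om$.
The parameter values $0$ and $+\infty$ stand for the Neumann and Dirichlet conditions.
We write $|\cdot|$ for area, $|\cdot|_1$ for length, $d(x,K)$ for the distance from $x$ to $K$, and
$$
B_r=\{x:|x|<r\},\qquad \A=\{x: r<|x|<R\}.
$$

The lowest eigenvalue of \eqref{eq:RR} is
\begin{equation}\label{eq:rayleigh}
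\lambda_1(\Om)=\min_{w}\frac{\int_\Om|\nabla w|^2\dx+b_\Om(w)}{\int_\Om w^2\dx},
\qquad
b_\Om(w):=\hi\int_{\pa\Omi}w^2\ds+\ho\int_{\pa\Omo}w^2\ds.
\end{equation}
Here $w$ runs over the nonzero functions in $H^1(\Om)$ that vanish on the Dirichlet components of $\pa\Om$, and these components are omitted from $b_\Om$.
This eigenvalue is simple and has a positive eigenfunction; see \cite{BFK} for background.

Upper bounds for $\lambda_1(\Om)$ by the eigenvalue of an annulus are called reverse Faber-Krahn (RFK) inequalities.
When one boundary component carries the Neumann condition, they are obtained by the method of interior parallels, in which the test function depends only on the distance to the other component.
This was done by \textsc{Payne \& Weinberger} \cite{PW} for $\hi=0$, $\ho\in(0,+\infty]$, and by \textsc{Hersch} \cite{H62} for $\hi=+\infty$, $\ho=0$.
Other parameters and higher dimensions are treated in \cite{AG,DP,FK,PPT}.

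The difficult case is the one with no Neumann component.
For $\hi=\ho=+\infty$, \textsc{Hersch} \cite{H63} reduced it to the two previous inequalities by dividing $\Om$ along the ``effectless cut'' of \textsc{Weinberger} \cite{W}, a curve on which the first eigenfunction has zero normal derivative.
\textsc{Anoop, Bobkov, \& Ghosh} \cite{ABG} made this reduction rigorous and reached the whole range $\hi\cdot\ho\ge0$.
Their proof requires a classification of the critical points of the eigenfunction, the convergence of tangents to analytic gradient trajectories, and a density theorem for Sobolev spaces on domains with cusps.
An axially symmetric version of the cut is pursued by \textsc{Amato, Gavitone, \& de Giovanni} \cite{AGG}.
For positive parameters and $C^{2,\theta}$-domains, \textsc{Anoop, Bobkov, Ghosh, \& Pochinka} \cite{ABGP} found a second proof, which extends to higher dimensions under convexity assumptions.
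They bypass the regularity of the cut by approximating the eigenfunction with Morse eigenfunctions of perturbed problems and moving $\pa\Om$ along their gradient flows.

The work closest to ours in approach is that of \textsc{Gavitone \& Piscitelli} \cite{GP}.
They proposed to paste a function of $d(\cdot,\pa\Omi)$ to a function of $d(\cdot,\pa\Omo)$ along an interface enclosing a prescribed area.
As pointed out in \cite{ABG,ABGP}, the resulting function may have a jump, and then it is not admissible in \eqref{eq:rayleigh}.

\subsection{Main result}
We give a direct proof of the following statement, which for $C^{1,1}$-domains is \cite[Theorem~1.2]{ABG}.

\begin{theorem}[RFK inequality]\label{thm:main}
Let $(\hi,\ho)\ne(0,0)$, and let $\hi,\ho$ both belong to $[0,+\infty]$ or both belong to $(-\infty,0]$.
Suppose that $R>r>0$ satisfy
\begin{equation}\label{eq:constraints}
|\Om|=|\A|,\qquad
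|\pa\Omi|_1=2\pi r\ \text{ if }\hi\ne0,\qquad
|\pa\Omo|_1=2\pi R\ \text{ if }\ho\ne0.
\end{equation}
Then $\lambda_1(\Om)\le\lambda_1(\A)$.
\end{theorem}

Our test function also settles the case of equality, which was left open in \cite[Section~5]{ABG}.

\begin{proposition}\label{prop:equality}
In Theorem~\ref{thm:main}, equality holds if and only if $\Om$ is a translate of $\A$.
\end{proposition}

The proof of Theorem~\ref{thm:main} runs as follows.
We split the radial eigenfunction of $\A$ at its critical circle and transplant the two pieces to collars along $\pa\Omi$ and $\pa\Omo$.
These collars may overlap.
We join the two functions by taking their minimum if the parameters are nonnegative, and their maximum otherwise.
After a constant is added to the energy density, it becomes nonnegative on each collar and zero off the collars.
An overlap can then only lower the energy.

Several ingredients come from earlier work.
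The annulus is split in the same way in \cite{H63,GP,ABG}.
Radial profiles are composed with a distance function in, e.g., \cite{BFNT,DP,PPT}, and the gradient and potential terms of such a function are estimated together in \cite[Section~3]{Betal}.
The added constant is implicit in the comparison of $L^2$-norms in the Robin-Neumann case, cf.\ \cite[Section~3.2]{ABG}.
What we have not found in the literature is the gluing by a minimum or maximum together with the pointwise bound \eqref{eq:subadd}, which replaces the effectless cut.

Section~\ref{sec:aux} contains the two lemmas we need.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Proposition~\ref{prop:equality} in Section~\ref{sec:equality}.
Some extensions are noted in Section~\ref{sec:remarks}.
Like the earlier proofs, ours uses the classical inequalities of \textsc{Sz.-Nagy} \cite{Nagy}.
To keep the article self-contained, we prove them in Appendix~\ref{sec:nagy}.

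\section{Auxiliary facts}\label{sec:aux}

From now on, the assumptions of Theorem~\ref{thm:main} are in force, and $\mu:=\lambda_1(\A)$.

\subsection{The eigenfunction of the annulus}
If $\hi,\ho\le0$, then a constant test function shows that $\mu<0$.
If $\hi,\ho\ge0$, then the numerator in \eqref{eq:rayleigh} is positive for every admissible function, so $\mu>0$.
By simplicity, a positive first eigenfunction of $\A$ has the form $u(x)=U(|x|)$, where
\begin{equation}\label{eq:ode}
-(tU')'=\mu tU\ \text{ in }(r,R),\qquad U'(r)=\hi U(r),\qquad U'(R)=-\ho U(R).
\end{equation}
An infinite parameter means that $U$ vanishes at the corresponding endpoint.
Being a solution of this linear equation, $U$ extends analytically to $(0,+\infty)$.

\begin{lemma}\label{lem:annulus}
There is exactly one $\sigma\in[r,R]$ with $U'(\sigma)=0$.
In particular, $\sigma=r$ if $\hi=0$, and $\sigma=R$ if $\ho=0$.
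Moreover, $m:=U(\sigma)>0$ and $\mu U^2\le\mu m^2$ in $[r,R]$.
\end{lemma}
\begin{proof}
The function $p(t)=\mu tU'(t)$ satisfies $p'=-\mu^2tU<0$ in $(r,R)$.
Since $\mu$ has the sign of the nonzero parameters, the boundary conditions give $p(r)\ge0\ge p(R)$; at a Dirichlet endpoint this follows from $\mu>0$ and $U>0$ in $(r,R)$.
Hence $p$ has a unique zero $\sigma\in[r,R]$, and $(\mu U^2)'=2Up/t$ is positive in $(r,\sigma)$ and negative in $(\sigma,R)$.
Finally, $m\neq0$, since $U(\sigma)=U'(\sigma)=0$ would force $U\equiv0$.
\end{proof}

\subsection{Parallel sets}
By \cite{Nagy}, the outer and inner parallels at distance $t$ from a Jordan curve of length $L$ are no longer than $L+2\pi t$ and $\max\{L-2\pi t,0\}$, respectively, for a.e.\ $t>0$.
We use this in integrated form (see Appendix~\ref{sec:nagy} for a proof).

\begin{lemma}[Sz.-Nagy's inequalities]\label{lem:nagy}
Let $D\subset\R^2$ be a bounded, simply connected Lipschitz domain and $L=|\pa D|_1$.
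For every continuous $f:[0,+\infty)\to[0,+\infty)$,
\begin{align}
\label{eq:nagy-ext}
\int_{\R^2\setminus\overline D}f(d(x,\pa D))\dx&\le\int_0^{+\infty}f(t)(L+2\pi t)\dt,\\
\label{eq:nagy-int}
\int_{D}f(d(x,\pa D))\dx&\le\int_0^{L/2\pi}f(t)(L-2\pi t)\dt.
\end{align}
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Introduce the shifted energy density and its profile on the annulus,
$$
\E(w)=|\nabla w|^2+\mu(m^2-w^2),\qquad F(t)=U'(t)^2+\mu\bigl(m^2-U(t)^2\bigr).
$$
By Lemma~\ref{lem:annulus}, $F\ge0$ in $[r,R]$ and $F(\sigma)=0$.
Since the Rayleigh quotient of $u$ equals $\mu$,
\begin{equation}\label{eq:annulus}
2\pi\int_r^RF(t)\,t\dt+b_{\A}(u)=\mu m^2|\A|.
\end{equation}

\smallskip
\underline{The test function.}
For $x\in\overline\Om$, put
$$
\ri(x)=\min\{r+d(x,\pa\Omi),\sigma\},\qquad
\ro(x)=\max\{R-d(x,\pa\Omo),\sigma\},
$$
and define
$$
\vi=U(\ri),\qquad \vo=U(\ro),\qquad
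v=\begin{cases}
\min\{\vi,\vo\}&\text{if }\mu>0,\\
\max\{\vi,\vo\}&\text{if }\mu<0.
\end{cases}
$$
The function $v$ is Lipschitz in $\overline\Om$ and positive in $\Om$.

\smallskip
\underline{The boundary terms.}
On $\pa\Omi$ we have $\vi=U(r)$.
Hence $0\le v\le U(r)$ there if the parameters are nonnegative, and $v\ge U(r)\ge0$ if they are nonpositive.
The same holds on $\pa\Omo$ with $U(R)$ in place of $U(r)$.
Thus $v$ vanishes on the Dirichlet components and, by \eqref{eq:constraints},
\begin{equation}\label{eq:boundary}
b_\Om(v)\le b_{\A}(u).
\end{equation}

\smallskip
\underline{The interior terms.}
We have $|\nabla\ri|=1$ a.e.\ in $\{\ri\ne\sigma\}$ and $U'(\sigma)=0$, so $\E(\vi)=F(\ri)$ a.e.\ in $\Om$.
Likewise, $\E(\vo)=F(\ro)$.
At almost every point, the pair $(v,\nabla v)$ equals $(\vi,\nabla\vi)$ or $(\vo,\nabla\vo)$.
As $F\ge0$, it follows that
\begin{equation}\label{eq:subadd}
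\E(v)\le F(\ri)+F(\ro)\quad\text{a.e. in }\Om.
\end{equation}
Furthermore,
\begin{equation}\label{eq:collars}
\int_\Om F(\ri)\dx\le2\pi\int_r^\sigma F(t)\,t\dt,
\qquad
\int_\Om F(\ro)\dx\le2\pi\int_\sigma^RF(t)\,t\dt.
\end{equation}
Indeed, if $\hi\ne0$, then the first inequality follows from \eqref{eq:nagy-ext} with $D=\Omi$, $L=2\pi r$, and $f(t)=F(\min\{r+t,\sigma\})$.
If $\hi=0$, then $\ri\equiv\sigma=r$ and both sides vanish.
The second inequality follows in the same way from \eqref{eq:nagy-int} with $D=\Omo$, $L=2\pi R$, and $f(t)=F(\max\{R-t,\sigma\})$, unless $\ho=0$, in which case both sides vanish.

\smallskip
\underline{Conclusion.}
From \eqref{eq:annulus}--\eqref{eq:collars} and $|\Om|=|\A|$, we get
\begin{equation}\label{eq:final}
\int_\Om(|\nabla v|^2-\mu v^2)\dx+b_\Om(v)
=\int_\Om\E(v)\dx+b_\Om(v)-\mu m^2|\Om|
\le\mu m^2\bigl(|\A|-|\Om|\bigr)=0.
\end{equation}
By \eqref{eq:rayleigh}, this gives $\lambda_1(\Om)\le\mu$.
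\qed

\section{Equality case}\label{sec:equality}

\begin{proof}[Proof of Proposition~\ref{prop:equality}]
Translates of $\A$ clearly give equality.
Conversely, let $\lambda_1(\Om)=\mu$.
Then \eqref{eq:final}, and hence \eqref{eq:boundary}, are equalities, and $v$ is a minimizer in \eqref{eq:rayleigh}.
So $-\Delta v=\mu v$ and $v$ is analytic in $\Om$.
Since $\mu v\ne0$, the function $v$ is not constant on any disk.

We first show that $v$ is radial.
The nonempty open set $\{v\ne m\}$ is covered by the two relatively closed sets on which $v=\vi$ and $v=\vo$, so one of them contains a disk $V$.
In $V$ we have $v=U(\rho)$ and $\rho\ne\sigma$, where $\rho$ is $\ri$ or $\ro$.
As $U'(\rho)\ne0$, the function $\rho$ is smooth in $V$, with $|\nabla\rho|=1$.
Comparing $-\Delta v=\mu v$ with \eqref{eq:ode}, we find $\Delta\rho=1/\rho$.
Thus the Hessian of $\rho$ annihilates $\nabla\rho$ and has trace $1/\rho$, which means that
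$$
D(\rho\nabla\rho)=\nabla\rho\otimes\nabla\rho+\rho D^2\rho=\mathrm{Id}\quad\text{in }V.
$$
After a translation, $\rho\nabla\rho=x$, and so $\rho=|x|$ in $V$.
By analyticity and continuity, $v(x)=U(|x|)$ in $\overline\Om\setminus\{0\}$.

Let $\hi\ne0$.
Then $v=U(r)$ on $\pa\Omi$, either by the Dirichlet condition or by equality in \eqref{eq:boundary}, which was proved term by term.
The level sets of $U$ are discrete in $(0,+\infty)$ and $\pa\Omi\setminus\{0\}$ is connected, so $|x|$ is constant on $\pa\Omi$.
By \eqref{eq:constraints}, $\Omi=B_r$.
In the same way, $\ho\ne0$ implies $\Omo=B_R$.
This finishes the proof if both parameters are nonzero.

If $\ho=0$, then $\sigma=R$ and $\Omi=B_r$, so $v=m$ in the open set $\Om\setminus\overline{B_R}$.
If $\hi=0$, then $\sigma=r$ and $\Omo=B_R$, so $v=m$ in the open set $\Om\cap B_r$.
In each case this set must be empty, whence $\Om\subset\A$.
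Since $\Om$ is Lipschitz and $|\Om|=|\A|$, we conclude that $\Om=\A$.
\end{proof}

\section{Final remarks}\label{sec:remarks}

\begin{enumerate}[(1)]
\item
The area constraint enters Section~\ref{sec:proof} only in the last step of \eqref{eq:final}.
For the inequality, it can therefore be relaxed to $|\Om|\ge|\A|$ if $\hi,\ho\ge0$, and to $|\Om|\le|\A|$ if $\hi,\ho\le0$.
The first version contains the planar case of \cite[Theorem~1.1]{ABGP}.

\item
Since $F\ge0$, the estimates \eqref{eq:collars} survive if $\Om$ is replaced by a subset.
So the inequality also holds for domains with additional Neumann holes, $|\Om|$ being the area of the perforated domain.

\item
The dimension matters in the proof of Theorem~\ref{thm:main} only through the radial weight and Lemma~\ref{lem:nagy}.
In $\R^N$, the analogue of that lemma is known when $\Omi$ and $\Omo$ are convex, $\Omi$ has the mean width of $B_r$, and $\Omo$ has the perimeter of $B_R$; see \cite{AG}.
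With this input, Section~\ref{sec:proof} yields \cite[Theorem~1.1]{ABGP} for $N\ge3$ as well.

\item
If $\hi\cdot\ho<0$, then $U$ has no critical point in $[r,R]$, and our argument does not apply.
\end{enumerate}

\appendix
\section{Proof of Sz.-Nagy's inequalities}\label{sec:nagy}

For $K\subset\R^2$ and $t>0$, let $K^t=\{x:d(x,K)<t\}$ and $K^c=\R^2\setminus K$.
We use the following textbook properties of the perimeter $P$ (see \cite{Maggi,Schneider}):
\begin{enumerate}[(a)]
\item $P(X\cup Y)+P(X\cap Y)\le P(X)+P(Y)$ and $P(X^c)=P(X)$ for measurable $X,Y$.
\item $P(C)\le P(X)$ if $C$ is convex, $X$ is bounded and measurable, and $C\subset X$.
\item Steiner's formula: $P(C^t)=P(C)+2\pi t$ for a bounded convex set $C$ with interior points, and $P(S^t)=2|S|_1+2\pi t$ for a segment $S$.
\item The coarea formula: $\int_{K^c}f(d(x,K))\dx=\int_0^{+\infty}f(t)P(K^t)\dt$ for closed $K\neq\emptyset$ and continuous $f\ge0$.
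\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:nagy}]
\underline{Attaching a polygon.}
Let $K$ be a closed set, $Q$ a closed region bounded by a simple polygon, and $S\subset K\cap\pa Q$ a segment.
We claim that
\begin{equation}\label{eq:attach}
P((K\cup Q)^t)\le P(K^t)+P(Q)-2|S|_1.
\end{equation}
Since $(K\cup Q)^t=K^t\cup Q^t$ and $S^t\subset K^t\cap Q^t$, properties (a) and (b) bound the left-hand side by $P(K^t)+P(Q^t)-P(S^t)$.
By (c), this proves \eqref{eq:attach} for convex $Q$.
A nonconvex $Q$ is divided by a diagonal $S'$ into two polygons $Q'$, $Q''$ with fewer vertices, where $S\subset\pa Q'$ and $P(Q)=P(Q')+P(Q'')-2|S'|_1$.
So \eqref{eq:attach} follows by induction, applied first to $(K,Q',S)$ and then to $(K\cup Q',Q'',S')$.

\smallskip
\underline{Polygonal $D$.}
Taking $Q=\overline D$ and a side of $D$ as $K=S$ in \eqref{eq:attach}, we get $P(D^t)\le L+2\pi t$.
By (d), this gives \eqref{eq:nagy-ext}.

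Next, let $C$ be the convex hull of $D$.
Then $D^c$ is the union of $C^c$ and the closures $Q_1,\dots,Q_k$ of the components of $C\setminus\overline D$.
Each $Q_j$ is a simple polygon bounded by an arc of $\pa D$ and a segment $S_j\subset\pa C$, and $\pa D$ is obtained from $\pa C$ by replacing these segments with these arcs.
Hence $L=P(C)+\sum_j(P(Q_j)-2|S_j|_1)$, and $k$ applications of \eqref{eq:attach} give
$$
P((D^c)^t)\le P((C^c)^t)+L-P(C).
$$
Let $t$ be less than the inradius of $D$.
The complement $G$ of $(C^c)^t$ is convex, has interior points, and satisfies $G^t\subset C$.
By (a)--(c), $P((C^c)^t)=P(G)\le P(C)-2\pi t$.
Therefore $P((D^c)^t)\le L-2\pi t$, and in particular the inradius is at most $L/2\pi$.
For $t$ greater than the inradius, $(D^c)^t=\R^2$ has zero perimeter.
Now (d) gives \eqref{eq:nagy-int}.

\smallskip
\underline{General $D$.}
The Jordan curve $\pa D$ is locally a Lipschitz graph, so all sufficiently fine inscribed polygons are simple.
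Let $D_n$ be the interiors of such polygons, with mesh tending to zero.
Then $|\pa D_n|_1\le L$, and $\pa D_n\to\pa D$ uniformly as parametrized curves.
Hence $d(\cdot,\pa D_n)\to d(\cdot,\pa D)$ and, by the stability of the winding number, each point off $\pa D$ eventually lies on the same side of $\pa D_n$ as of $\pa D$.
The right-hand sides of \eqref{eq:nagy-ext} and \eqref{eq:nagy-int} are nondecreasing in $L$, so both inequalities pass from $D_n$ to $D$ by Fatou's lemma.
\end{proof}

\end{document}
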